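# Strong Converse Exponents for Depolarizing Channels with Classical Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the probability of correct decoding for two families of quantum channels when the receiver may return unlimited classical information to the sender. The first family consists of the depolarizing channels of arbitrary dimension. For each of them we determine the exact strong converse exponent at all rates above an explicit threshold, which is smaller than the logarithm of the dimension. It equals the exponent without feedback and is attained by classical codes, even if the channel can distribute entanglement. The threshold tends to the capacity as the channel approaches the entanglement-breaking regime. The second family consists of all unital qubit channels, for which we obtain a result of the same kind. The proofs compare a feedback protocol with an auxiliary process in which sender and receiver are never entangled. We do not determine the exponent below the threshold. In particular, we leave open whether feedback increases the capacity.

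## Contents

1. Introduction
2. Quantum Channels with Classical Feedback
   - 2.1 The Channels
   - 2.2 Feedback Codes
3. Coding Theorems
   - 3.1 For the Depolarizing Channel
   - 3.2 For Unital Qubit Channels
4. Proof of Theorem 3.1
   - 4.1 Comparing Operators
   - 4.2 Weighted Norms
   - 4.3 The Auxiliary Process
   - 4.4 Decomposing the Channel
   - 4.5 Coding
   - 4.6 Concluding Steps
5. Proof of Theorem 3.5
6. Discussion
   - 6.1 Lowering the Threshold
   - 6.2 Limits of the Method

Appendix A. Proof of Lemma 4.3

## 1 Introduction

Shannon showed that feedback does not increase the capacity of a discrete memoryless channel [18]. Above capacity, the probability of correct decoding tends to zero exponentially. The optimal rate of this decay, the strong converse exponent, was determined by Arimoto [1] and by Dueck and Körner [11]. Csiszár and Körner showed that feedback does not change it either [7].

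For quantum channels the situation is different. The sender can transmit halves of entangled pairs, learn by feedback what the receiver has measured, and use the remaining entanglement later. Constructions of Bennett, Devetak, Shor and Smolin [3] and of Smith and Smolin [19] show that classical feedback can be useful in this way.

It is therefore natural to ask what happens for the standard noise models, and first of all for the depolarizing channel. Without feedback this channel is well understood. King determined its capacity [14], and that of every unital qubit channel [13]. König and Wehner proved the strong converse for both families [16].

With feedback, exact results are known for a few classes. Bowen and Nagarajan showed that feedback does not increase the capacity of entanglement-breaking channels [5]. Ding and Wilde proved the corresponding exponential strong converse [10]. Both arguments rely on the fact that sender and receiver remain unentangled throughout the protocol. Ding, Quek, Shor and Wilde treated the erasure channel and the pure-loss channel [9], and Wilde gave finite-blocklength results for the erasure channel [20].

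For depolarizing channels which are not entanglement breaking, only bounds are available. Ding et al. showed that the $\Upsilon$-information is a strong converse rate [8]. Wilde recently derived further capacity bounds from the entanglement of formation [21], which leave a small gap above the unassisted capacity. To our knowledge, the strong converse exponent of such a channel with classical feedback has not been determined at any rate between the capacity and the logarithm of the dimension. With quantum feedback the exponent is known, and it is the entanglement-assisted one [17].

This article determines the exponent with classical feedback on an explicit range of rates. We prove that the Arimoto bound of the underlying classical channel holds for every feedback code, at every blocklength, for all Rényi orders above a number $\alpha_0<2$. This extends the theorem of [10] for the depolarizing channel beyond the entanglement-breaking regime. Reaching all orders above 1 would also settle the capacity question. We fall short of this, and we show in Section 6 that our comparison cannot achieve it.

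The proof replaces the state of the protocol by an unnormalized separable operator. We write this operator as a sum of product terms. For each term we decompose the channel in a basis adapted to the input which that term prescribes.

Adapting a decomposition to the input is King's idea [13,14]. The difficulty under feedback is that the true state is not a mixture of our product terms, so it offers no single basis to adapt to. We overcome this by comparing the true state and the separable operator through an inequality which is linear in the latter. That inequality is a form of the variational expression for the measured Rényi divergence of Berta, Fawzi and Tomamichel [4]. Once a separable process is available, we estimate it as Ding and Wilde do [10], using a lemma of King [15].

**Organization of the paper:** Section 2 defines the channels and the codes. Section 3 states the two coding theorems. Section 4 proves a general converse for channels which admit suitable decompositions and applies it to the depolarizing channel. Section 5 applies it to unital qubit channels. Section 6 examines how far the method can be pushed.

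**Notation:** All Hilbert spaces are finite-dimensional, and logarithms have base 2. For $s\in(1,\infty]$ we write $s':=s/(s-1)$, with $\infty':=1$. The Schatten norm of a matrix and the $\ell_s$ norm of a vector are both denoted by $\|\cdot\|_s$.

The adjoint of a map $\mathcal N$ is $\mathcal N^*$. Identity maps on other systems are omitted. Subscripts on an operator denote its marginals. A positive semidefinite operator on a bipartite system is *separable* if it is a finite sum of tensor products of positive semidefinite operators. No normalization is required. We use the same letter for a unit vector and for the corresponding pure state.

## 2 Quantum Channels with Classical Feedback

### 2.1 The Channels

Let $d\ge2$ and $0<\lambda<1$. The depolarizing channel on $\mathbb C^d$ is
$$
\mathcal D_\lambda(X):=\lambda X+(1-\lambda)\operatorname{tr}(X)\frac Id .
$$
It is entanglement breaking exactly if $\lambda\le 1/(d+1)$. Set $q:=(1-\lambda)/d$. The output belonging to any pure input has the spectrum
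$$
p=(p_0,\dots,p_{d-1}):=(\lambda+q,q,\dots,q).
$$

For $1<\alpha<\infty$ define
$$
C_\alpha:=\log d+\alpha'\log\|p\|_\alpha,\qquad
\pi^{(\alpha)}_k:=\frac{p_k^\alpha}{\sum_l p_l^\alpha},\qquad
R_\alpha:=\log d-H(\pi^{(\alpha)}).
$$
As $\alpha\downarrow1$, both $C_\alpha$ and $R_\alpha$ tend to $C:=\log d-H(p)$, which is the unassisted capacity [14]. We put $C_1=R_1:=C$ and $C_\infty:=\log(dp_0)$.

The function $\alpha\mapsto R_\alpha$ is continuous and increases strictly from $C$ to $\log d$. Hence we can define, for $R>C$,
$$
E(R):=\begin{cases}(R-C_\alpha)/\alpha' &\text{if } R=R_\alpha,\ 1<\alpha<\infty,\\ R-C_\infty&\text{if }R\ge\log d.\end{cases}\tag{1}
$$
This is the strong converse exponent of the classical channel which adds $p$-distributed noise modulo $d$ [1,11].

A qubit channel is *unital* if it maps $I$ to $I$. It then acts linearly on Bloch vectors. For such a channel we let $\lambda$ be the largest singular value of this linear map, and we assume $0<\lambda<1$. The quantities above are then defined with this $\lambda$ and $d=2$.

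### 2.2 Feedback Codes

Let $\mathcal N$ be a channel from $A$ to $B$ with $\dim B=d$. A feedback code with blocklength $n$ and $M$ messages starts from a separable state $\rho_0$ on Alice's memory $A_0'$ and Bob's memory $B_0'$. This state does not depend on the message. If the message is $m$, round $j=1,\dots,n$ proceeds as follows.

1. Bob applies an instrument $(\mathcal I_{j,k})_k$ from $B'_{j-1}$ to a system $\tilde B_j$. He sends the outcome $k$ to Alice.
2. Alice applies a channel $\mathcal E^m_{j,k}$ from $A'_{j-1}$ to $A'_jA$.
3. The system $A$ passes through $\mathcal N$. Bob's new memory is $B'_j:=B\tilde B_j$.

The first two steps together form the channel
$$
\Lambda^m_j:=\sum_k\mathcal E^m_{j,k}\otimes\mathcal I_{j,k}.
$$
The state after round $j$ is thus $\rho^m_j:=\mathcal N(\Lambda^m_j(\rho^m_{j-1}))$, where $\rho_0^m:=\rho_0$. Finally Bob measures $B'_n$ with a POVM $(D_m)_m$. The probability of correct decoding is
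$$
P:=\frac1M\sum_{m=1}^M\operatorname{tr}(\rho^m_nD_m).
$$

**Definition 2.1.** For $R>0$, let $P_{\mathrm{FB}}(n,R)$ be the supremum of $P$ over all feedback codes with blocklength $n$ and $M\ge2^{nR}$. The limit of $-\frac1n\log P_{\mathrm{FB}}(n,R)$, if it exists, is the *strong converse exponent with feedback* at rate $R$.

*Remark 2.2.* The dimensions of the memories and the sizes of the feedback alphabets are not restricted. The model includes shared randomness, since $\rho_0$ may be any separable state. Alice's inputs may be entangled with each other and with both memories.

## 3 Coding Theorems

### 3.1 For the Depolarizing Channel

Put $\zeta:=q/p_0$ and
$$
\alpha_0:=\begin{cases}1&\text{if }\lambda\le 1/(d+1),\\[2pt] 2-\dfrac{\log(1-\zeta)}{\log\zeta}&\text{if }\lambda>1/(d+1).\end{cases}\tag{2}
$$
The second case is the case $\zeta<1/2$, and there $1<\alpha_0<2$.

**Theorem 3.1.** *Let $1<\alpha<\infty$ with $\alpha\ge\alpha_0$. Every feedback code for $\mathcal D_\lambda$ with blocklength $n$ and $M$ messages satisfies*
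$$
P\le\left(\frac{2^{nC_\alpha}}{M}\right)^{1/\alpha'}.\tag{3}
$$
*For every $R>C$ with $R\ge R_{\alpha_0}$, the strong converse exponent with feedback exists and equals $E(R)$. It is attained without feedback, by product inputs and product measurements.*

*Remark 3.2.* For $\lambda\le1/(d+1)$ the theorem covers all rates above capacity, and (3) is then a case of the theorem of [10]. The new range is $\lambda>1/(d+1)$ and $R_{\alpha_0}\le R<\log d$. This interval of rates is never empty. As $\lambda\downarrow1/(d+1)$, its left endpoint tends to the capacity.

*Remark 3.3.* By (3), the number $C_{\alpha_0}$ is a strong converse rate with feedback. For $C_{\alpha_0}<R<R_{\alpha_0}$, the probability of correct decoding decays with an exponent of at least $(R-C_{\alpha_0})/\alpha_0'$. We do not claim that $C_{\alpha_0}$ improves on the capacity bounds of [21].

*Remark 3.4.* For qubits one obtains the following rounded values.

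| $\lambda$ | $\alpha_0$ | $C$ | $C_{\alpha_0}$ | $R_{\alpha_0}$ |
|---|---|---|---|---|
| $1/3$ | $1$ | $0.082$ | $0.082$ | $0.082$ |
| $2/5$ | $1.340$ | $0.119$ | $0.154$ | $0.200$ |
| $1/2$ | $1.631$ | $0.189$ | $0.280$ | $0.408$ |
| $2/3$ | $1.861$ | $0.350$ | $0.513$ | $0.724$ |

### 3.2 For Unital Qubit Channels

**Theorem 3.5.** *For every unital qubit channel with $0<\lambda<1$, the bound (3) holds for all $2\le\alpha<\infty$. For every $R\ge R_2$, the strong converse exponent with feedback exists and equals $E(R)$. It is attained without feedback.*

*Remark 3.6.* For $\alpha\ge2$, both proofs allow the channel to change from round to round according to a fixed schedule. One then replaces $nC_\alpha$ in (3) by the sum of the respective values of $C_\alpha$. By continuity, noiseless rounds may be included, and each contributes $\log d$. So the bound persists when perfect entanglement can be distributed, provided the noiseless rounds are counted.

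## 4 Proof of Theorem 3.1

### 4.1 Comparing Operators

Fix $r\in(1,2]$. The function $x\mapsto x^r$ is operator convex on $[0,\infty)$. Hence every unital completely positive map $\Phi$ satisfies the operator Jensen inequality [6]
$$
\Phi(T)^r\le\Phi(T^r)\qquad(T\ge0).\tag{4}
$$

For a state $\rho$ and an operator $\sigma\ge0$ on the same system, we write $\rho\preceq\sigma$ if
$$
(\operatorname{tr}\rho T)^r\le\operatorname{tr}\sigma T^r\qquad\text{for all }T\ge0.
$$

**Lemma 4.1.** *Every state satisfies $\rho\preceq\rho$. If $\rho\preceq\sigma$ and $\Lambda$ is a channel, then $\Lambda(\rho)\preceq\Lambda(\sigma)$.*

*Proof.* The first claim is Jensen's inequality for the spectral measure of $T$. For the second, (4) gives
$$
\bigl(\operatorname{tr}\rho\,\Lambda^*(T)\bigr)^r\le\operatorname{tr}\sigma\,\Lambda^*(T)^r\le\operatorname{tr}\sigma\,\Lambda^*(T^r).\qquad\square
$$

The next lemma changes the weights in a convex decomposition of a channel.

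**Lemma 4.2.** *Let $\mathcal N=\sum_e c_e\mathcal N_e$ be a finite convex combination of channels with all $c_e>0$. Let $(\pi_e)$ be a probability vector with positive entries, and set $w_e:=c_e^r\pi_e^{1-r}$. Then every $T\ge0$ on $B$ and an arbitrary additional system satisfies*
$$
\mathcal N^*(T)^r\le\sum_e w_e\,\mathcal N_e^*(T^r).\tag{5}
$$

*Proof.* We have $\mathcal N^*(T)=\sum_e\pi_eX_e$ with $X_e:=(c_e/\pi_e)\mathcal N_e^*(T)\ge0$. Operator convexity yields
$$
\mathcal N^*(T)^r\le\sum_e\pi_eX_e^r=\sum_e w_e\,\mathcal N_e^*(T)^r.
$$
Now apply (4) to each $\mathcal N_e^*$. $\square$

The left-hand side of (5) does not depend on the decomposition. This will allow us to use different decompositions for different terms of a separable operator.

### 4.2 Weighted Norms

Let $\gamma\in(1,\infty]$. For a state $\omega$ and an operator $X\ge0$ whose support is contained in that of $\omega$, put
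$$
\|X\|_{\gamma,\omega}:=\bigl\|\omega^{-1/(2\gamma')}X\,\omega^{-1/(2\gamma')}\bigr\|_\gamma .
$$
Inverses are taken on the support. Note that $\|\omega\|_{\gamma,\omega}=1$.

The data processing inequality for the sandwiched Rényi divergence [2,12] states that every channel $\Phi$ satisfies
$$
\|\Phi(X)\|_{\gamma,\Phi(\omega)}\le\|X\|_{\gamma,\omega}.\tag{6}
$$
Let $0\le D\le I$. Applying (6) to the measurement $(D,I-D)$ and discarding the second outcome gives
$$
\operatorname{tr}XD\le\|X\|_{\gamma,\omega}\,(\operatorname{tr}\omega D)^{1/\gamma'}.\tag{7}
$$

We also need the following lemma of King [15], whose short proof is reproduced in the appendix.

**Lemma 4.3.** *Let $b_z,\beta_z\ge0$ be finitely many operators, with $\|b_z\|_\gamma\le\nu$ for all $z$. Then*
$$
\Bigl\|\sum_z b_z\otimes\beta_z\Bigr\|_\gamma\le\nu\,\Bigl\|\sum_z\beta_z\Bigr\|_\gamma .
$$

### 4.3 The Auxiliary Process

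**Definition 4.4.** A channel $\mathcal N$ is *$(r,\gamma,\nu)$-comparable* if the following holds for every system $A'$ and every pure state $\psi$ on $A'A$. There are a decomposition $\mathcal N=\sum_ec_e\mathcal N_e$ with weights $w_e$ as in Lemma 4.2 and a separable operator $S$ on $A'B$ such that
$$
S\ge\sum_e w_e\,\mathcal N_e(\psi),\qquad\|S_B\|_\gamma\le\nu .
$$
The decomposition and the weights may depend on $\psi$.

**Lemma 4.5.** *If $\mathcal N$ is $(r,\gamma,\nu)$-comparable, then every feedback code for $\mathcal N$ satisfies*
$$
P\le\nu^{n/r}\left(\frac{d^n}{M}\right)^{1/(r\gamma')}.
$$

*Proof.* Let $\mathcal I_j:=\sum_k\mathcal I_{j,k}$, which is a channel. Define
$$
\omega_0:=(\rho_0)_{B'_0},\qquad\tilde\omega_j:=\mathcal I_j(\omega_{j-1}),\qquad\omega_j:=\frac Id\otimes\tilde\omega_j .
$$
These are the states Bob would hold if all channel outputs were maximally mixed. They do not depend on the message. Put $\kappa:=d^{1/\gamma'}\nu$.

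Fix $m$. We construct operators $\sigma_j$ on $A'_jB'_j$ with three properties:

- (i) $\sigma_j$ is separable between $A'_j$ and $B'_j$;
- (ii) $\rho^m_j\preceq\sigma_j$;
- (iii) $(\sigma_j)_{B'_j}$ is supported in the support of $\omega_j$, and $\|(\sigma_j)_{B'_j}\|_{\gamma,\omega_j}\le\kappa^j$.

For $j=0$ take $\sigma_0:=\rho_0$. Assume that $\sigma_{j-1}$ has been constructed, and let
$$
\tilde\rho:=\Lambda^m_j(\rho^m_{j-1}),\qquad\tilde\sigma:=\Lambda^m_j(\sigma_{j-1}).
$$
Lemma 4.1 gives $\tilde\rho\preceq\tilde\sigma$. The map $\Lambda_j^m$ is a sum of tensor products of completely positive maps, so it preserves separability. Thus
$$
\tilde\sigma=\sum_z\psi_z\otimes\beta_z
$$
with pure states $\psi_z$ on $A'_jA$ and operators $\beta_z\ge0$ on $\tilde B_j$.

Every $\mathcal E^m_{j,k}$ preserves the trace. Hence $\sum_z\beta_z=\mathcal I_j\bigl((\sigma_{j-1})_{B'_{j-1}}\bigr)$. Consequently each $\beta_z$ is supported in the support of $\tilde\omega_j$, and (6) gives
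$$
\Bigl\|\sum_z\beta_z\Bigr\|_{\gamma,\tilde\omega_j}\le\kappa^{j-1}.\tag{8}
$$

For each $z$, choose $\mathcal N_{z,e}$, $w_{z,e}$ and $S_z$ as Definition 4.4 provides them for $\psi_z$. Define
$$
\sigma_j:=\sum_z S_z\otimes\beta_z .
$$
Property (i) holds because every $S_z$ is separable.

To check (ii), let $T\ge0$ act on $A'_jB\tilde B_j$. We use $\tilde\rho\preceq\tilde\sigma$ and then apply (5) to each term, with the decomposition chosen for that term:
$$
\begin{aligned}
(\operatorname{tr}\rho^m_jT)^r&=\bigl(\operatorname{tr}\tilde\rho\,\mathcal N^*(T)\bigr)^r\\
&\le\sum_z\operatorname{tr}\bigl[(\psi_z\otimes\beta_z)\,\mathcal N^*(T)^r\bigr]\\
&\le\sum_z\sum_e w_{z,e}\operatorname{tr}\bigl[(\mathcal N_{z,e}(\psi_z)\otimes\beta_z)\,T^r\bigr]\\
&\le\operatorname{tr}\sigma_jT^r .
\end{aligned}
$$

For (iii), Bob's marginal of $\sigma_j$ is $\sum_z(S_z)_B\otimes\beta_z$, which has the required support. Put $\hat\beta_z:=\tilde\omega_j^{-1/(2\gamma')}\beta_z\,\tilde\omega_j^{-1/(2\gamma')}$. Lemma 4.3 and (8) yield
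$$
\|(\sigma_j)_{B'_j}\|_{\gamma,\omega_j}
=d^{1/\gamma'}\Bigl\|\sum_z(S_z)_B\otimes\hat\beta_z\Bigr\|_\gamma
\le d^{1/\gamma'}\nu\,\Bigl\|\sum_z\hat\beta_z\Bigr\|_\gamma\le\kappa^j .
$$
This completes the construction.

Since $D_m^r\le D_m$, properties (ii) and (iii) together with (7) imply
$$
(\operatorname{tr}\rho^m_nD_m)^r\le\operatorname{tr}\sigma_nD_m\le\kappa^n(\operatorname{tr}\omega_nD_m)^{1/\gamma'}.
$$
Take $r$-th roots and average over $m$. We have $\sum_m\operatorname{tr}\omega_nD_m=1$, and $x\mapsto x^{1/(r\gamma')}$ is concave. Therefore $P\le\kappa^{n/r}M^{-1/(r\gamma')}$, as claimed. $\square$

### 4.4 Decomposing the Channel

Given $\alpha$, we choose
$$
(r,\gamma):=\begin{cases}(\alpha',\infty)&\text{if }\alpha\ge2,\\[2pt] \bigl(2,\ \alpha/(2-\alpha)\bigr)&\text{if }1<\alpha<2.\end{cases}\tag{9}
$$
In both cases $r\in(1,2]$ and $r\gamma'=\alpha'$.

**Lemma 4.6.** *If $1<\alpha<\infty$ and $\alpha\ge\alpha_0$, then $\mathcal D_\lambda$ is $(r,\gamma,\|p\|_\alpha^r)$-comparable.*

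*Proof.* Let $\psi$ be a pure state on $A'A$. Choose an eigenbasis $|0\rangle,\dots,|d-1\rangle$ of $\psi_A$, with eigenvalues $\mu_i$. Then
$$
|\psi\rangle=\sum_i|a_i\rangle|i\rangle,\qquad\langle a_i|a_j\rangle=\mu_i\delta_{ij}.
$$
Let $\Delta$ be complete dephasing in this basis, and let $U|i\rangle:=|i+1\bmod d\rangle$. With $t:=1-\zeta=\lambda/p_0$, define the channels
$$
\mathcal N_0:=t\,\mathrm{id}+(1-t)\Delta,\qquad\mathcal N_k(X):=U^k\Delta(X)U^{-k}\quad(1\le k<d).
$$
We have $\sum_{k\ge1}\mathcal N_k(X)=\operatorname{tr}(X)I-\Delta(X)$, as well as $p_0t=\lambda$ and $p_0(1-t)=q$. It follows that $\mathcal D_\lambda=\sum_kp_k\mathcal N_k$.

*The weights.* Use $\pi=\pi^{(\alpha)}$ in Lemma 4.2, and abbreviate $Z:=\sum_kp_k^\alpha$. Then
$$
w_k=Z^{r-1}p_k^{\,r-\alpha(r-1)},
$$
and in particular $w_1=\dots=w_{d-1}$.

If $\alpha\ge2$, the exponent of $p_k$ vanishes, and all $w_k$ equal $Z^{\alpha'-1}=\|p\|_\alpha^r$.

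If $\alpha<2$, then $w_k=Zp_k^{2-\alpha}$ and $\|w\|_\gamma=Z^{1+1/\gamma}=\|p\|_\alpha^2$. Moreover $w_1/w_0=\zeta^{2-\alpha}\ge1-\zeta$. For $\zeta<1/2$ this inequality is equivalent to $\alpha\ge\alpha_0$. For $\zeta\ge1/2$ it follows from $\zeta^{2-\alpha}\ge\zeta$.

In all cases we obtain
$$
\|w\|_\gamma=\|p\|_\alpha^r,\qquad w_1\ge t\,w_0.\tag{10}
$$

*Separability.* Set $S:=\sum_kw_k\mathcal N_k(\psi)$. Write
$$
Q_{ij}:=|a_i\rangle\langle a_i|\otimes|j\rangle\langle j|,\qquad G:=\sum_iQ_{ii},\qquad K:=\sum_{i\ne j}Q_{ij}.
$$
Then
$$
S=t\,w_0(\psi+K)+(1-t)w_0\,G+(w_1-t\,w_0)K.\tag{11}
$$
The operators $G$ and $K$ are separable, and all coefficients are nonnegative by (10).

It remains to treat $\psi+K$. Let $\theta_0,\dots,\theta_{d-1}$ be independent and uniformly distributed on the cube roots of unity. For positive numbers $x_i$ put
$$
|u\rangle:=\sum_i\theta_ix_i|a_i\rangle,\qquad|v\rangle:=\sum_j\bar\theta_jx_j^{-1}|j\rangle .
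$$
The expectation of $\theta_i\bar\theta_{k}\bar\theta_j\theta_{l}$ is 1 if $(i,j)=(k,l)$ or $(i,k)=(j,l)$, and it is 0 otherwise. Hence
$$
\mathbb E\bigl[|u\rangle\langle u|\otimes|v\rangle\langle v|\bigr]=\psi+\sum_{i\ne j}\frac{x_i^2}{x_j^2}\,Q_{ij}.\tag{12}
$$
Taking all $x_i=1$ shows that $\psi+K$ is separable. So $S$ is separable.

*The marginal.* Since $\psi_A$ is diagonal,
$$
S_B=\sum_kw_k\,U^k\psi_AU^{-k}=\sum_i\mu_i\,U^i\operatorname{diag}(w)\,U^{-i}.
$$
The triangle inequality and (10) give $\|S_B\|_\gamma\le\|w\|_\gamma=\|p\|_\alpha^r$. $\square$

### 4.5 Coding

The matching codes are the classical ones of Dueck and Körner [11]. For additive noise the argument is brief, so we include it.

**Lemma 4.7.** *For every $R>C$ there are codes without feedback which have $M=\lceil2^{nR}\rceil$ messages and satisfy $\limsup_n-\frac1n\log P\le E(R)$.*

*Proof.* Send basis states and measure every output in the same basis. This yields the classical channel which adds $p$-distributed noise modulo $d$.

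First let $R\ge\log d$. Assign distinct words to $d^n$ of the messages, and decode every received word as itself. Then $P\ge(dp_0)^n/M$, which gives the claim.

Now let $R=R_\alpha$. Choose $\tilde\alpha>\alpha$ and put $\pi:=\pi^{(\tilde\alpha)}$. The additive channel with noise distribution $\pi$ has capacity $R_{\tilde\alpha}>R$. So there are codes with $M$ messages which decode correctly with probability tending to 1 under that noise.

Fix $\varepsilon>0$. With probability tending to 1, the noise word $e$ also satisfies
$$
p^{\otimes n}(e)\ge2^{-n(D(\pi\|p)+\varepsilon)}\pi^{\otimes n}(e).
$$
Under the noise $p$, the same codes therefore have $P\ge(1-o(1))2^{-n(D(\pi\|p)+\varepsilon)}$. Let $\varepsilon\downarrow0$ and $\tilde\alpha\downarrow\alpha$ sufficiently slowly with $n$.

Finally, substituting $\log p_k=\frac1\alpha\log\pi_k^{(\alpha)}+\log\|p\|_\alpha$ gives
$$
D(\pi^{(\alpha)}\|p)=-\frac{H(\pi^{(\alpha)})}{\alpha'}-\log\|p\|_\alpha=\frac{R_\alpha-C_\alpha}{\alpha'}=E(R).\qquad\square
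$$

### 4.6 Concluding Steps

Lemmas 4.5 and 4.6 together with $r\gamma'=\alpha'$ imply
$$
P\le\|p\|_\alpha^n\left(\frac{d^n}{M}\right)^{1/\alpha'}.
$$
By the definition of $C_\alpha$, this is (3).

Let $R>C$ and $R\ge R_{\alpha_0}$. If $R<\log d$, then $R=R_\alpha$ for some $\alpha>1$ with $\alpha\ge\alpha_0$, and (3) gives
$$
P_{\mathrm{FB}}(n,R)\le2^{-nE(R)}\qquad\text{for every }n.
$$
If $R\ge\log d$, the same inequality follows by letting $\alpha\to\infty$ in (3). Lemma 4.7 supplies the matching lower bound. This proves Theorem 3.1. $\square$

## 5 Proof of Theorem 3.5

Let $\sigma_3$ be the Pauli matrix $\operatorname{diag}(1,-1)$, and write $\Gamma_V(X):=VXV^*$. The phase-damping channel is
$$
\Psi_\lambda:=p_0\,\mathrm{id}+p_1\Gamma_{\sigma_3},\qquad p_0=\frac{1+\lambda}2,\quad p_1=\frac{1-\lambda}2 .
$$
We use the following result. It is stated in [13] for channels in diagonal standard form, to which every unital qubit channel is brought by unitaries at its input and output.

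**Lemma 5.1 (King [13, Lemma 1]).** *Let $\mathcal N$ be a unital qubit channel with parameter $\lambda$, and let $\tau$ be a qubit state. There are a probability vector $(s_i)$ and unitaries $V_i,W_i$ such that*
$$
\mathcal N=\sum_is_i\,\Gamma_{W_i}\circ\Psi_\lambda\circ\Gamma_{V_i},\qquad\operatorname{tr}(\sigma_3V_i\tau V_i^*)=0\quad\text{for all }i.
$$

Let $\alpha\ge2$ and $r=\alpha'$. Given a pure state $\psi$ on $A'A$, apply the lemma with $\tau=\psi_A$. Then $\mathcal N=p_0\mathcal N_0+p_1\mathcal N_1$, where
$$
\mathcal N_e:=\sum_is_i\,\Gamma_{W_i\sigma_3^eV_i}\qquad(e=0,1).
$$
As in Section 4.4, the choice $\pi=\pi^{(\alpha)}$ gives $w_0=w_1=\|p\|_\alpha^r=:\nu$. With $\Delta$ denoting complete dephasing in the eigenbasis of $\sigma_3$, we get
$$
S:=w_0\mathcal N_0(\psi)+w_1\mathcal N_1(\psi)=2\nu\sum_is_i\,(\Gamma_{W_i}\circ\Delta\circ\Gamma_{V_i})(\psi).
$$
This operator is separable, because $\Delta$ is entanglement breaking. The trace condition in Lemma 5.1 means $\Delta(V_i\tau V_i^*)=I/2$, so $S_B=\nu I$. Thus $\mathcal N$ is $(\alpha',\infty,\nu)$-comparable, and Lemma 4.5 gives (3).

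For achievability, send the two pure states whose Bloch vectors lie along an input singular direction belonging to $\lambda$. Measure along the corresponding output direction. This yields the binary symmetric channel with crossover probability $p_1$, to which the proof of Lemma 4.7 applies. The proof is completed as in Section 4.6, with 2 in place of $\alpha_0$. $\square$

## 6 Discussion

### 6.1 Lowering the Threshold

The number $\alpha_0$ comes from the simplest choice of $S$, and it is not optimal. Definition 4.4 allows us to add positive terms in order to restore separability.

As an example, take $d=2$, $\lambda=1/2$ and $\alpha=3/2$, which is smaller than $\alpha_0\approx1.631$. Then $r=2$, $\gamma=3$ and $t=2/3$. The ratio $y:=w_1/w_0=3^{-1/2}$ is smaller than $t$.

Order the Schmidt coefficients so that $\mu_1\le1/2$, and raise the coefficient of $Q_{10}$ from $w_0y$ to $w_0t^2/y$. This gives
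$$
S=w_0\Bigl(t\psi+(1-t)G+y\,Q_{01}+\frac{t^2}y\,Q_{10}\Bigr),
$$
which is separable by (12) with $x_0^2/x_1^2=y/t$. Its marginal satisfies
$$
w_0^{-3}\|S_B\|_3^3=\Bigl(\mu_0+\mu_1\frac{t^2}y\Bigr)^3+(\mu_1+\mu_0y)^3 .
$$
The right-hand side is convex in $\mu_1\in[0,1/2]$. It equals $1+y^3>1.19$ at $\mu_1=0$, and it is smaller than $1.19$ at $\mu_1=1/2$. Hence $\|S_B\|_3\le\|w\|_3$.

Thus (3) also holds for this $\alpha$. The exponent is therefore exact at $R_{3/2}\approx0.362$, below the threshold $0.408$ of Remark 3.4.

### 6.2 Limits of the Method

No choice of decompositions makes Lemma 4.5 yield (3) for all $\alpha>1$. To see this, let $d=2$ and $\lambda>1/3$. Suppose that $\mathcal D_\lambda$ is $(r,\gamma,\|p\|_\alpha^r)$-comparable with $r\gamma'=\alpha'$.

Let $\psi$ be a maximally entangled two-qubit state, and let $S$ be the operator which Definition 4.4 assigns to it. Put
$$
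F:=\frac{1+3\lambda}4>\frac12,\qquad J:=F^2+(1-F)^2,\qquad T:=F\psi+(1-F)(I-\psi).
$$
The vector $\psi$ is an eigenvector of $\mathcal D_\lambda^*(T)$ with eigenvalue $J$. Separability of $S$ implies $\operatorname{tr}S\psi\le\frac12\operatorname{tr}S$. Using (5) and then $r\le2$, we obtain
$$
J^r\le\operatorname{tr}ST^r\le\frac{F^r+(1-F)^r}2\operatorname{tr}S\le\Bigl(\frac J2\Bigr)^{r/2}\operatorname{tr}S .
$$
On the other hand, Hölder's inequality gives $\operatorname{tr}S\le2^{1/\gamma'}\|p\|_\alpha^r$. Combining the two bounds yields the necessary condition
$$
\frac{2\,C_\alpha}{\alpha'}\ge\log\bigl(1+(2F-1)^2\bigr).
$$

The left-hand side tends to 0 as $\alpha\downarrow1$, whereas the right-hand side is a positive constant. In the limit $\lambda\to1$ the condition becomes $\alpha\ge2$, so at low noise our threshold is asymptotically the best this comparison can give.

This is an obstruction to the method only. It gives no code for which feedback helps. Determining the exponent at rates close to $C$, and with it the feedback capacity, remains open.

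## Appendix A. Proof of Lemma 4.3

For $\gamma=\infty$ the claim follows from $b_z\le\nu I$. Let $\gamma<\infty$. Let $Y$ be the block row with entries $I\otimes\beta_z^{1/2}$, and let $L$ be the block diagonal matrix with entries $b_z\otimes I$. Then $\sum_zb_z\otimes\beta_z=YLY^*$. The Lieb–Thirring inequality gives
$$
\operatorname{tr}(YLY^*)^\gamma=\operatorname{tr}\bigl(L^{1/2}Y^*YL^{1/2}\bigr)^\gamma\le\operatorname{tr}\bigl[(Y^*Y)^\gamma L^\gamma\bigr].
$$
Up to the order of the tensor factors, $Y^*Y=I\otimes\Theta$, where $\Theta\ge0$ has the blocks $\beta_z^{1/2}\beta_{z'}^{1/2}$. The right-hand side therefore equals
$$
\sum_z\operatorname{tr}(b_z^\gamma)\,\operatorname{tr}\bigl[(\Theta^\gamma)_{zz}\bigr]\le\nu^\gamma\operatorname{tr}\Theta^\gamma .
$$
The matrices $\Theta$ and $\sum_z\beta_z$ have the same nonzero eigenvalues, which proves the lemma. $\square$
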